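\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathscr{H}}
\newcommand\cM{\mathscr{M}}
\newcommand\cO{\mathscr{O}}
\newcommand\cP{\mathscr{P}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\bC{\mathbf{C}}
\newcommand\bR{\mathbf{R}}
\newcommand\bV{\mathbf{V}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\sfB{\mathsf{B}}
\newcommand\sfG{\mathsf{G}}
\newcommand\sfT{\mathsf{T}}
\newcommand\sfU{\mathsf{U}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Wf{W^{\mathrm f}}
\newcommand\Hf{\cH^{\mathrm f}}
\newcommand\wH{{}_\chi\cH}
\newcommand\Pcoh{\cP_{\mathrm{coh}}}
\newcommand\Pcon{\cP_{\mathrm{con}}}
\newcommand\tOm{\widetilde{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
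\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Arkhipov--Bezrukavnikov via triangular matrices]{The universal monodromic
Arkhipov--Bezrukavnikov equivalence via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dhillon and Taylor that universal monodromic Iwahori--Whittaker sheaves on the enhanced affine flag variety are equivalent to ind-perfect complexes on the dual Grothendieck--Springer stack. The proof works over the integers and for every reductive group.

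We show that Wakimoto filtered sheaves, and vector bundles filtered by line bundles, are both described by one explicit category of triangular matrices. The matrix is loop rotation monodromy on one side and the tautological automorphism on the other. Neither geometric Satake nor central sheaves are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Arkhipov and Bezrukavnikov \cite{AB} described Iwahori--Whittaker sheaves on an affine flag variety as equivariant coherent sheaves on the dual Springer resolution. Dhillon and Taylor \cite{DT} extended this to arbitrary monodromy and integer coefficients. Their result is the first step in the proof \cite{DT2} of the tame local Betti Langlands conjecture of Ben-Zvi and Nadler \cite{BZN}.

The functor in \cite{DT} is built from geometric Satake, Gaitsgory's central sheaves and the Drinfeld--Pl\"ucker formalism. The proof also uses Frobenius splitting, mixed Hodge modules, and the existence of costandard filtrations on Whittaker averaged central sheaves \cite{T2}. We give a proof that uses none of these. It identifies both sides with the derived category of a single category of matrices.

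\subsection{Statement of results}
Let $G$ be a pinned complex reductive group with coweight lattice $\Lambda$, and put $R=\bZ[\Lambda]$. Let $\sfG$ be the dual group over $\bZ$, and let $\sfB/\sfB$ be the adjoint quotient of its negative Borel. Write $\cH$ for the universal monodromic affine Hecke category, $W_\lambda\in\cH$ for the Wakimoto sheaves, and $\Av:\cH\to\wH$ for averaging to the Iwahori--Whittaker category. The definitions are those of \cite{DT} and are recalled below.

\begin{theorem}\label{Main}
There is a continuous $R$-linear monoidal functor $F:\IndPerf(\sfB/\sfB)\to\cH$, sending $\cO(\lambda)$ to $W_\lambda$, such that
\[\Av\circ F:\IndPerf(\sfB/\sfB)\longrightarrow\wH\]
is an equivalence. Up to isomorphism, this equivalence is independent of the auxiliary choices made in its construction.
\end{theorem}

To describe the matrices, let $\Phi^+\subset\Lambda$ be the set of positive coroots, and let $|\lambda|$ be the pairing of $\lambda$ with the sum of the positive roots. Write $\mu\prec\lambda$ if $\lambda-\mu$ lies in the coroot lattice $\bZ\Phi$ and $|\mu|<|\lambda|$. Put $\delta=\prod_{\alpha\in\Phi^+}(e^\alpha-1)$.

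\begin{definition}\label{Matrices}
Let $\cM$ be the full subcategory of $R[m]$-modules $M$ such that
\begin{enumerate}[label=(\alph*)]
\item $M$ has a finite $R$-basis $v_j$, with weights $\lambda_j\in\Lambda$, for which
$mv_j\in e^{\lambda_j}v_j+\sum_{\lambda_i\prec\lambda_j}Rv_i$,
\item $M[\delta^{-1}]$ is the direct sum of the eigenspaces of $m$.
\end{enumerate}
It is monoidal under $\otimes_R$, with $m$ acting by $m\otimes m$. Let $M_{\leq n}$ be the span of the $v_j$ with $|\lambda_j|\leq n$. This is the intersection of $M$ with a sum of eigenspaces, so it does not depend on the basis. A short sequence in $\cM$ is called exact if it is exact on every $\gr_nM=M_{\leq n}/M_{\leq n-1}$.
\end{definition}

For example, let $\sfG=\mathrm{PGL}(2)$, $q=e^\alpha$ and $n>0$. The matrix $\left(\begin{smallmatrix}1&c\\0&q^n\end{smallmatrix}\right)$ defines an object of $\cM$ exactly when $1+q+\dots+q^{n-1}$ divides $c$.

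Let $\Pcoh\subset\Perf(\sfB/\sfB)$ and $\Pcon\subset\cH$ consist of the finite iterated extensions of the objects $\cO(\lambda)$ and $W_\lambda$ respectively.

\begin{theorem}\label{Hearts}
There are $R$-linear monoidal equivalences of exact categories $\Pcoh\simeq\cM\simeq\Pcon$.
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.3.1]{DT}, together with its factorization through a monoidal functor. Our $F$ is constructed differently from theirs, and we do not compare the two. We also do not treat the bi-Whittaker equivalence \cite[Theorem 1.3.3]{DT}.
\end{remark}

\subsection{Structure of the argument}
In Part \ref{Part1} we equip each side with a functor $\bV$ to $R[m]$-modules. On the coherent side it is restriction to a section of $\sfB\to\sfT$ that consists of regular elements. On the constructible side it is compactly supported cohomology of a half-space in the big cell.

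Each functor is faithful on line bundles, or on Wakimoto sheaves, over \emph{every} residue field of $R$. The reason is a dense orbit on one side and simplicity of the unit sheaf on the other. A depth argument then shows that $\bV$ is fully faithful on extensions of these objects, and that its image can be determined in codimension one. There it suffices to find one nonsplit extension of rank two along each root hyperplane, since its tensor powers account for all the others. This proves Theorem \ref{Hearts} and defines $F$.

In Part \ref{Part2} we show that $\Av$ does not change $\Hom$ or $\Ext^1$ in $\Pcon$, by comparing left and right monodromy. After averaging, Bott--Samelson sheaves efface the higher Ext groups. Theorem \ref{Main} follows formally.

\subsection{Relation to earlier work}
Describing a category by lattices, through reduction to codimension one, goes back to \cite{So,AJS,Fi}. Such a reduction is also central to \cite{DT}. Our depth argument is a form of Rouquier's principle that a highest weight cover becomes more faithful under deformation \cite[\S4.2]{Ro}. Restriction to a regular section is used for related equivalences in \cite{Do,MR,BR}.

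Our constructible functor $\bV$ is an affine Whittaker functional. Such functors, and the method for proving them monoidal, come from \cite{BY,IY,LNY,T,EE,DLYZ}. Dhillon and Taylor suggest in \cite[Remark 1.6.1]{DT} that an affine Whittaker model could supply a fiber functor in families. They also report an independent approach in positive characteristic by Xinyu Li and Jiahao Niu, which we have not seen. What we add is the category $\cM$, the criterion for recognizing it (Theorem \ref{Recognition}), and the comparison of extensions (Proposition \ref{LowDegrees}).

\subsection{Organization of the paper}
Section \ref{Notation} fixes notation and standard facts.
\begin{itemize}
\item[-] Section \ref{SecMatrices} proves the recognition criterion.
\item[-] Section \ref{SecCoherent} checks its hypotheses on the coherent side.
\item[-] Sections \ref{SecWakimoto} and \ref{SecFiber} check them on the constructible side.
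\item[-] Section \ref{SecFunctor} defines $F$.
\item[-] Sections \ref{SecWhittaker} and \ref{SecEquivalence} prove that $\Av\circ F$ is an equivalence.
\end{itemize}

\section{Notation}\label{Notation}

\subsection{Reductive groups}
Let $T\subset B\subset G$ be the pinned torus and Borel. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of its opposite. On the dual side write $\sfB=\sfT\sfU$, so that $R=\cO(\sfT)$ and the roots of $\sfU$ are $-\Phi^+$. The ring $R$ is regular and factorial.

For $\alpha\in\Phi^+$, an \emph{$\alpha$-wall} is a height one prime of $R$ that contains $e^\alpha-1$.

\begin{lemma}\label{Walls}
The residue field of an $\alpha$-wall $\fp$ has characteristic zero. For nonzero $\nu\in\bZ\Phi$, the element $e^\nu-1$ is a uniformizer of $R_\fp$ if $\nu\in\bZ\alpha$, and a unit otherwise.
\end{lemma}
\begin{proof}
The ring $R/(e^\nu-1)=\bZ[\Lambda/\nu]$ is reduced and flat over $\bZ$. This gives the first two assertions. If $\nu\notin\bZ\alpha$, then $\nu$ and $\alpha$ are linearly independent, because $\alpha$ is primitive in $\bZ\Phi$. So the ideal $(e^\alpha-1,e^\nu-1)$ has height two.
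\end{proof}

\subsection{Homological algebra}
Derived categories are stable DG categories, and $\Hom^i=H^i\RHom$. We call a complex of $R$-modules \emph{nonnegative} if it is quasi-isomorphic to a bounded complex of finitely generated projectives in degrees $\geq0$. A perfect complex $C$ is nonnegative if and only if $H^{<0}(C\otimes_Rk)=0$ for the residue field $k$ of every prime. Nonnegative complexes are closed under extensions, and their $H^0$ is torsion free.

\begin{lemma}\label{Depth}
If $C$ is nonnegative and $H^0(C)$ is torsion, then $H^0(C)=0$ and every associated prime of $H^1(C)$ has height at most one.
\end{lemma}
\begin{proof}
The differential $C^0\to C^1$ is injective. Its cokernel contains $H^1(C)$ and has projective dimension at most one. Apply the Auslander--Buchsbaum formula.
\end{proof}

Let $\cP$ be a full subcategory of a stable category $\cA$, closed under extensions and with $\Hom^{<0}=0$. It is an exact category, whose short exact sequences are the triangles with terms in $\cP$. Totalization of complexes defines a functor $D^b(\cP)\to\cA$. This functor is monoidal when $\cP$ is a monoidal subcategory of $\cA$.

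We call $\cP$ \emph{effacing} if for all $X,Y\in\cP$ and $\xi\in\Hom^{n}(X,Y)$ with $n>0$, there is a triangle $X''\to X'\to X$ in $\cP$ such that $\xi|_{X'}=0$. The next lemma is standard; compare \cite[3.1.16]{BBD}.

\begin{lemma}\label{Efface}
If $\cP$ is effacing, then $D^b(\cP)\to\cA$ is fully faithful.
\end{lemma}
\begin{proof}
The map from Yoneda $\Ext^n$ to $\Hom^n$ is bijective for $n\leq1$. In both theories, every class of positive degree is a boundary for some short exact sequence $X''\to X'\to X$. Induct on $n$ using the long exact sequences.
\end{proof}

\subsection{The affine Hecke category}
Let $I\subset G[\![t]\!]$ be the preimage of $B$, let $\mathring I$ be its pro-unipotent radical, and put $\Fl=G(\!(t)\!)/\mathring I$. Let $W=\Wf\ltimes\Lambda$, with translations $t^\lambda$ and projection $w\mapsto\bar w$ to $\Wf$. Its subgroup $\Omega$ of length zero elements indexes the components of $\Fl$. For dominant $\lambda$ and $x\in\Wf$ we have $\ell(t^\lambda x)=|\lambda|+\ell(x)$. The \emph{coroot} of a reflection $r\in W$ is the element $\alpha\in\Phi^+$ with $\bar r=s_\alpha$.

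Let $\cH$ be the derived category of sheaves of abelian groups on $\Fl$, in the analytic topology, that are locally constant along the $I$-orbits. Convolution $X*Y$ is the $!$-pushforward of $(X\widetilde\boxtimes Y)[\dim T]$ along multiplication.

Monodromy along the left and right $T$-actions gives two actions of $R$ on the identity functor. We regard $\cH$ as $R$-linear through the right one. The right monodromy of $X$ and the left monodromy of $Y$ induce the same action on $X*Y$. Monodromy along loop rotation gives an automorphism $m$ of the identity functor, and $m_{X*Y}=m_X*m_Y$.

The orbit indexed by $w$ is isomorphic to $T\times\bC^{\ell(w)}$. Let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of its universal local system, shifted by $[\ell(w)+\dim T]$. They coincide if $w\in\Omega$, and $\Delta_1$ is the unit. We use the following basic facts.
\begin{enumerate}[label=(H\arabic*)]
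\item\label{H1} The $\Delta_w$ are compact generators. The complex $\RHom(\Delta_v,\nabla_w)$ is $R$ if $v=w$, and zero otherwise. On $\Delta_w$ and $\nabla_w$, left monodromy by $e^\nu$ equals right monodromy by $e^{\bar w^{-1}\nu}$.
\item\label{H2} If $\ell(vw)=\ell(v)+\ell(w)$, then $\Delta_v*\Delta_w\simeq\Delta_{vw}$ and $\nabla_v*\nabla_w\simeq\nabla_{vw}$. The objects $\Delta_w$ and $\nabla_{w^{-1}}$ are mutually inverse.
\item\label{H3} For a simple reflection $s$ with coroot $\beta$, there is a triangle $\Delta_s\to\nabla_s\to\Delta_1/(e^\beta-1)$.
\end{enumerate}
See \cite[\S\S2, 4]{T}, and \cite{EE} for Kac--Moody groups. These facts come from adjunction, multiplication of Bruhat cells, and a calculation on the $T$-torsor over $\mathbf P^1$ with transition function $\beta$. They place no condition on the coefficients or on the center.

\part{Construction of the functor}\label{Part1}

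This part proves Theorem \ref{Hearts}. We list four conditions that force a category of extensions to be $\cM$, and then verify them on each side.

\section{Triangular matrices}\label{SecMatrices}
Here we characterize $\cM$. The section involves no geometry.

\subsection{The recognition criterion}
Let $\cA$ be an $R$-linear stable category with objects $W_\lambda$ for $\lambda\in\Lambda$. Let $\cP$ consist of their finite iterated extensions. Let $\bV:\cA\to D(R[m])$ be an exact $R$-linear functor. Put $R_\lambda=R[m]/(m-e^\lambda)$, and consider the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The complex $\RHom(W_\lambda,W_\mu)$ is nonnegative. It is $R$ if $\lambda=\mu$. If $\lambda\neq\mu$, it vanishes after inverting $\delta$, and it is zero unless $\mu\prec\lambda$.
\item\label{A2} We have $\bV W_\lambda\simeq R_\lambda$, and the essential image of $\cP$ is closed under $\otimes_R$.
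\item\label{A3} For every residue field $k$ of $R$, the functor $\bV$ induces an injection
\[H^0(\RHom(W_\lambda,W_\mu)\otimes_Rk)\longrightarrow\Hom_k(R_\lambda\otimes_Rk,R_\mu\otimes_Rk)=k.\]
\item\label{A4} If $k$ is the residue field of an $\alpha$-wall, then $H^0(\RHom(W_0,W_{-\alpha})\otimes_Rk)\neq0$.
\end{enumerate}

\begin{theorem}\label{Recognition}
If \ref{A1}--\ref{A4} hold, then $\bV$ restricts to an equivalence of exact categories $\cP\simeq\cM$.
\end{theorem}
\begin{proof}
\emph{Step 1: filtrations.}
By \ref{A1}, each $X\in\cP$ is a direct sum of objects whose weights lie in a single coset of $\bZ\Phi$. It has a functorial increasing filtration in which $\gr_nX$ is a direct sum of objects $W_\lambda$ with $|\lambda|=n$. The filtration splits after inverting $\delta$. Hence $\bV X\in\cM$ and $\bV\gr_nX=\gr_n\bV X$.

The stable subcategories generated by $\{W_\lambda:|\lambda|=n\}$ are semi-orthogonal. So a three term complex in $\cP$ is a triangle if and only if each of its graded pieces is. The $n$th subcategory embeds in a sum of copies of $\Perf(R)$, and $\bV$ is conservative on it. Therefore $\bV:\cP\to\cM$ preserves and reflects exactness.

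\emph{Step 2: fully faithfulness.}
For $X,Y\in\cP$, let $C$ be the cone of
\[\RHom(X,Y)\longrightarrow\RHom_{R[m]}(\bV X,\bV Y).\]
The target is the complex $\Hom_R(\bV X,\bV Y)\to\Hom_R(\bV X,\bV Y)$ in degrees $0$ and $1$, whose differential is the commutator with $m$. If $X=W_\lambda$ and $Y=W_\mu$, then $H^{<0}(C\otimes_Rk)=0$ for all $k$, by \ref{A1} and \ref{A3}. Passing to extensions, $C$ is nonnegative for all $X$ and $Y$.

After inverting $\delta$, both $X$ and $Y$ split into objects $W_\lambda$. Then $\bV$ becomes bijective on $\Hom(X,Y)$, and $\Hom^1(X,Y)$ becomes zero. So $H^0(C)$ is torsion, and Lemma \ref{Depth} applies. It shows that $\bV$ is fully faithful on $\cP$, and that
\begin{equation}\label{ExtOne}
\Hom^1(X,Y)\longrightarrow\Ext^1_{R[m]}(\bV X,\bV Y)
\end{equation}
is injective. The cokernel embeds in $H^1(C)$. Hence a class lies in the image of \eqref{ExtOne} as soon as it does so at every prime of height at most one.

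\emph{Step 3: reduction to a wall.}
We show by induction on the rank that every $M\in\cM$ is in the essential image. Choose a basis vector $v$ whose weight $\lambda$ has $|\lambda|$ maximal. The other basis vectors span a submodule $M'$ with $M/M'=R_\lambda$. Let $\xi\in\Ext^1_{R[m]}(R_\lambda,M')$ be the class of this extension.

After inverting $\delta$, the map $M\to R_\lambda$ kills all eigenspaces but one, so it splits. Thus $M'\in\cM$, and by induction $M'=\bV Y$ with $Y\in\cP$. Also $\xi$ vanishes at every prime that does not contain $\delta$. By Step 2, it remains to show that $\xi$ comes from $\Hom^1(W_\lambda,Y)$ at each $\alpha$-wall $\fp$.

\emph{Step 4: the calculation at a wall.}
Let $k$ be the residue field of $\fp$. Since $\Hom(W_0,W_{-\alpha})=0$, condition \ref{A4} gives $\Hom^1(W_0,W_{-\alpha})_\fp\neq0$. Choose an extension $E\in\cP$ of $W_0$ by $W_{-\alpha}$ whose class is nonzero at $\fp$. By injectivity of \eqref{ExtOne}, the class of $\bV E$ is nonzero in
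\[\Ext^1_{R[m]}(R_0,R_{-\alpha})_\fp=R_\fp/(e^\alpha-1)=k.\]
So $m$ acts on $\bV E\otimes_Rk$ by a nontrivial unipotent matrix. As $k$ has characteristic zero, it acts on every symmetric power by a single Jordan block. Nakayama's lemma gives
\begin{equation}\label{Cyclic}
(R_\lambda\otimes_R\Sym^d\bV E)_\fp\simeq R_\fp[m]/(f_d),\qquad f_d=\prod_{i=0}^d(m-e^{\lambda-i\alpha}).
\end{equation}

Let $p(m)$ be the product of $m-e^\mu$ over the weights $\mu\prec\lambda$ of $M$ with $\lambda-\mu\notin\bZ\alpha$. Since $m$ is generically diagonalizable, $f_d$ kills $p(m)v$ for large $d$. The image $p(e^\lambda)$ of this vector in $R_\lambda$ is a unit at $\fp$, by Lemma \ref{Walls}. So the module \eqref{Cyclic} admits a map to $M_\fp$ that surjects onto $(R_\lambda)_\fp$.

By \ref{A2} we have $R_\lambda\otimes_R(\bV E)^{\otimes d}\simeq\bV X$ for some $X\in\cP$. Projecting to the symmetric power and clearing denominators, we get $\phi:\bV X\to M$ whose composite to $R_\lambda$ is surjective at $\fp$.

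The top step of the filtration of $X$ is a triangle $X'\to X\to W_\lambda$, and $\lambda$ is not a weight of $X'$. Thus $\phi$ restricts to a map $\phi':\bV X'\to\bV Y$, and it induces multiplication by some $c\notin\fp$ on $R_\lambda$. Therefore $c\xi$ is the pushout along $\phi'$ of the class of $\bV X$. By Step 2, $\phi'$ comes from a morphism $X'\to Y$. So $c\xi$ comes from $\Hom^1(W_\lambda,Y)$.
\end{proof}

\section{Coherent side}\label{SecCoherent}
Here we apply the criterion to the line bundles $\cO(\lambda)$. We then show that $\Pcoh$ determines $\Perf(\sfB/\sfB)$.

\subsection{The regular section}
Number the simple roots $\alpha_1,\dots,\alpha_l$ of $\sfG$, and let $x_i:\mathbf G_a\to\sfU_{-\alpha_i}$ be given by the pinning. Define
\[\sigma:\sfT\to\sfB,\qquad\sigma(\zeta)=\zeta\,x_1(1)\cdots x_l(1).\]
Put $\bV X=\sigma^*X$, and let $m$ act on the fiber at $\sigma(\zeta)$ by the element $\sigma(\zeta)$ of its stabilizer. This functor is monoidal, and $\bV\cO(\lambda)=R_\lambda$.

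We regard $X\in\Perf(\sfB/\sfB)$ as a complex of equivariant $\cO(\sfB)$-modules. Let $J\subset\cO(\sfU)$ be the augmentation ideal. Its weights are nonzero sums of elements of $\Phi^+$, and its weight spaces are finite free. As in \cite{DT}, we compute with the normalized Hochschild complex \cite[I.4]{Ja}:
\begin{equation}\label{Hochschild}
\RHom(\cO(\lambda),X)\simeq\bigl(X\to X\otimes J\to X\otimes J^{\otimes2}\to\cdots\bigr)_\lambda.
\end{equation}
The subscript denotes a weight space.

\begin{proposition}\label{CoherentAxioms}
The objects $\cO(\lambda)$ and the functor $\bV$ satisfy \ref{A1}--\ref{A4}.
\end{proposition}
\begin{proof}
Condition \ref{A2} is clear. For $X=\cO(\mu)$, the complex \eqref{Hochschild} is bounded and finite free over $R$. It is $R$ if $\lambda=\mu$, and otherwise it is zero unless $\mu\prec\lambda$.

Let $\zeta$ denote the tautological point of $\sfT$ over any $R$-algebra. Consider the map $\sfU\to\zeta\sfU$, $u\mapsto u\zeta u^{-1}$. In root coordinates ordered by height it is triangular, with diagonal entries $e^\beta-1$. So it is an isomorphism over $R[\delta^{-1}]$, where we get $\sfB/\sfB\simeq\sfT/\sfT$. This completes \ref{A1}.

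Over a residue field $k$, the space in \ref{A3} consists of the $\sfB$-semi-invariant functions of weight $\lambda-\mu$ on $\zeta\sfU_k$. The map to $k$ is evaluation at $\sigma(\zeta)$. This point lies in $\sfB^+s_1\cdots s_l\sfB^+$, where $\sfB^+$ is the positive Borel. By Steinberg \cite[8.8]{St}, over any algebraically closed field the Bruhat cell of a Coxeter element consists of regular elements, that is, elements whose centralizer has dimension $\dim\sfT$. Hence the $\sfB$-orbit of $\sigma(\zeta)$ has dimension at least $\dim\sfU$, and is dense in $\zeta\sfU_k$. This proves \ref{A3}.

Let $k$ be the residue field of an $\alpha$-wall. Then $\zeta$ commutes with $\sfU_{-\alpha}$, and $e^\beta\neq1$ in $k$ for all positive $\beta\neq\alpha$. The same triangularity shows that conjugation gives an isomorphism
\[\sfB\times^{\sfT\sfU_{-\alpha}}\zeta\sfU_{-\alpha}\xrightarrow{\ \sim\ }\zeta\sfU\]
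over $k$. So the coordinate on $\zeta\sfU_{-\alpha}$ extends to a semi-invariant of weight $\alpha$. This proves \ref{A4}.
\end{proof}

\subsection{Perfect complexes}

\begin{proposition}\label{CoherentDerived}
The functor $D^b(\Pcoh)\to\Perf(\sfB/\sfB)$ is fully faithful, and its image generates under retracts.
\end{proposition}
\begin{proof}
Let $V_n$ be the sum of the weight spaces with $|\nu|\leq n$ in $\operatorname{ind}_\sfT^\sfB\bZ\simeq\cO(\sfU)$. It is a $\sfB$-submodule, and $V_0=\bZ$. For $X,Y\in\Pcoh$, the map $X\otimes V_n^*\to X$ is surjective, with source and kernel in $\Pcoh$. Shapiro's lemma gives
\[\varinjlim_n\Hom^j(X\otimes V_n^*,Y)=H^j(\sfT,X^*\otimes Y)=0\qquad(j>0).\]
So $\Pcoh$ is effacing, and Lemma \ref{Efface} applies.

Generation is the usual graded Nakayama argument; compare \cite[\S2.3]{E}. Let $X\neq0$ be perfect, and let $i:\sfT\to\sfB$ be the inclusion. The cohomology of $X$ is finitely generated over $\cO(\sfB)$, so it has a weight $\lambda$ with $|\lambda|$ minimal. The Koszul resolution of $\cO(\sfT)$ and the complex \eqref{Hochschild} give
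\[(i^*X)_\lambda\simeq X_\lambda\simeq\RHom(\cO(\lambda),X).\]
In particular $X_\lambda$ is perfect over $R$. Replacing $X$ by the cone of $X_\lambda\otimes_R\cO(\lambda)\to X$ removes $\lambda$ from the finite set of weights of $i^*X$, and adds no others. After finitely many steps we reach zero.
\end{proof}

\section{Wakimoto sheaves}\label{SecWakimoto}
Here we check \ref{A1} on the constructible side. The arguments in this section are the usual ones from \cite{AB,T,DT}.

\subsection{Universal perversity}
Following \cite{DT}, call an object of $\cH$ \emph{universally perverse} if it is a finite iterated extension of objects $\Delta_w[n]$ with $n\geq0$, and also of objects $\nabla_w[-n]$ with $n\geq0$. By \ref{H1}, $\RHom$ between two such objects is nonnegative.

\begin{lemma}\label{Perverse}
Every $\Delta_v*\nabla_w$ is universally perverse. After inverting $\delta$ it is isomorphic to both $\Delta_{vw}$ and $\nabla_{vw}$.
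\end{lemma}
\begin{proof}
Let $s$ be simple. By \ref{H2} and \ref{H3}, the object $\Delta_x*\nabla_s$ is either $\Delta_{xs}$ or an iterated extension of $\Delta_{xs}$, $\Delta_x$ and $\Delta_x[1]$. Similarly $\Delta_s*\nabla_x$ is either $\nabla_{sx}$ or an iterated extension of $\nabla_{sx}$, $\nabla_x$ and $\nabla_x[-1]$. Induction on $\ell(w)$, and separately on $\ell(v)$, gives the first claim.

The element $\delta$ is $\Wf$-invariant up to units, and inverting it makes $\Delta_s\simeq\nabla_s$. The second claim now follows from \ref{H2}.
\end{proof}

\subsection{Wakimoto filtered sheaves}
For dominant $\mu$ and $\nu$, put $W_{\mu-\nu}=\Delta_{t^{-\nu}}*\nabla_{t^\mu}$. By \ref{H2} this is well defined up to isomorphism, and $W_\lambda*W_\mu\simeq W_{\lambda+\mu}$. Since $W_{\mu-\nu}*\nabla_x\simeq\Delta_{t^{-\nu}}*\nabla_{t^\mu x}$ for $x\in\Wf$, Lemma \ref{Perverse} gives:
\begin{equation}\label{WakimotoPerverse}
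W_\lambda*\nabla_x\text{ is universally perverse for all }\lambda\in\Lambda\text{ and }x\in\Wf.
\end{equation}

\begin{proposition}\label{Wakimoto}
The objects $W_\lambda$ satisfy \ref{A1}. Left and right monodromy agree on every object of $\Pcon$, and $m$ acts on $W_\lambda$ by $e^\lambda$.
\end{proposition}
\begin{proof}
Nonnegativity, and vanishing after inverting $\delta$, follow from Lemma \ref{Perverse}. For the rest of \ref{A1}, convolve with a Wakimoto sheaf to make $\lambda$ and $\mu$ dominant. By adjunction, $\RHom(\nabla_{t^\lambda},\nabla_{t^\mu})$ is $R$ if $\lambda=\mu$. Otherwise it vanishes unless $t^\mu<t^\lambda$ in the Bruhat order, which implies $\mu\prec\lambda$.

For $X\in\Pcon$ the module $\End(X)$ is torsion free. So we may compare the two monodromies after inverting $\delta$. Then $X$ is a sum of objects $\Delta_{t^\lambda}$, and they agree by \ref{H1}.

Loop rotation by $z$ sends the point $t^\lambda$ to $t^\lambda\lambda(z)$. This proves the last claim for dominant $\lambda$. The general case follows from $m_{X*Y}=m_X*m_Y$.
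\end{proof}

\section{The fiber functor}\label{SecFiber}
Here we construct $\bV$ on the constructible side and check the remaining three conditions.

\subsection{Affine generic characters}
Let $N\subset G[t^{-1}]$ be the preimage of $U^-$ under evaluation at $\infty$. The Birkhoff decomposition says that $\Fl$ is the disjoint union of the subsets $N\dot wT$ for $w\in W$. If $\ell(w)=0$, this subset is open and isomorphic to $N\times T$.

The group $N$ surjects onto $\prod_aU_{-a}$, where $a$ runs over the simple affine roots. Let $\psi:N\to\bC$ be an additive character of this quotient that is nontrivial on every factor, as in \cite{HNY}.

The torus $S=\prod_a\bC^\times$ acts on $N$ and scales the $U_{-a}$ independently. On each simple factor it acts through loop rotation and conjugation by the adjoint torus. Hence it preserves the intersections of $N$ with the double cosets of $I$.

Let $\tOm$ be the group of elements of $N_G(T)t^\Lambda$ that lift an element of $\Omega$ and fix $\psi$ under conjugation. The following fact is well known; compare \cite{HNY}.

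\begin{lemma}\label{Stabilizer}
The group $\tOm$ is commutative, and it is an extension of $\Omega$ by the center $Z(G)$.
\end{lemma}
\begin{proof}
Under the residue pairing, $\psi$ corresponds to a combination $\eta=\sum_ac_aE_a\in\mathfrak g[t]$ of the simple affine root vectors, with all $c_a\neq0$. Kostant \cite{Ko} showed that such a cyclic element is regular semisimple, and that for each simple factor some invariant polynomial of degree the Coxeter number is nonzero on it. The first fact shows that $\tOm$ lies in a torus over $\bC(\!(t)\!)$, so it is commutative.

By $T$-invariance, the value of the polynomial is a constant multiple of $tc_0\prod c_i^{n_i}$, where the $n_i$ are the coefficients of the highest root. These monomials separate the $T$-orbits of such elements $\eta$. So any lift of an element of $\Omega$ carries $\eta$ to a $T$-conjugate, and $\tOm\to\Omega$ is surjective. Its kernel is the stabilizer of $\eta$ in $T$, which is $Z(G)$.
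\end{proof}

Let $N_+=\{n\in N:\re\psi(n)\geq0\}$. For $g\in\tOm$ define
\[\bV_g(X)=R\Gamma_c(N_+g,X)[-\dim T].\]
Both monodromy actions of $R$, and the automorphism $m$, act on it by functoriality. By transport along a path in $T$, the isomorphism class of $\bV_g$ depends only on the image of $g$ in $\Omega$. Choose a lift $\dot\omega\in\tOm$ of each $\omega\in\Omega$, and put $\bV=\bigoplus_\omega\bV_{\dot\omega}$.

\subsection{Monoidality}
We will twice use the fact that a constant sheaf on $\bR\times[0,\infty)$ has no compactly supported cohomology.

\begin{proposition}\label{Monoidal}
Let $X$ and $Y$ have finite dimensional support in the components containing $g\in\tOm$ and $h\in\tOm$ respectively. There is a natural associative isomorphism
\[\bV_{gh}(X*Y)\simeq\bV_g(X)\otimes_R\bV_h(Y).\]
\end{proposition}
\begin{proof}
By base change, the left side is the compactly supported cohomology of $\Fl\times N_+$ with coefficients in the sheaf whose stalk at $(x,n)$ is $X_x\otimes Y_{x^{-1}ngh}$.

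First we discard the points $x$ outside the open cell. Let $x=n_0\dot w$, where $n_0\in N$ and $\dot w$ lifts an element of positive length. Choose a simple affine root $a$ with $w^{-1}a<0$, and put $H=n_0U_{-a}n_0^{-1}$. Then $x^{-1}Hx\subset\mathring I$, so on the fiber over $x$ our sheaf is constant along the cosets $Hn$. As $\psi$ maps $H$ isomorphically to $\bC$, each coset meets $N_+$ in a closed half-plane. So the fiber over $x$ contributes zero.

We may therefore restrict to the open set where $x=n_1g\tau$, with $n_1\in N$ and $\tau\in T$. Write $n=n_1gn_2g^{-1}$. The stalk becomes $X_{n_1g\tau}\otimes Y_{\tau^{-1}n_2h}$, and the condition on $n$ becomes $\re\psi(n_1)+\re\psi(n_2)\geq0$. Integration over $\tau$ takes coinvariants of the monodromy and shifts by $[-2\dim T]$. Hence
\[\bV_{gh}(X*Y)\simeq R\Gamma_c\bigl(\{(y_1,y_2)\in\bR^2:y_1+y_2\geq0\},\ \bar X\boxtimes_R\bar Y\bigr),\]
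where $\bar X=(\re\psi)_!(X|_{Ng})[-\dim T]$ and $\bar Y=(\re\psi)_!(Y|_{Nh})[-\dim T]$.

The diagonal subgroup $\bR_{>0}\subset S$ scales $\psi$, and $X|_{Ng}$ and $Y|_{Nh}$ are locally constant along its orbits. So $\bar X$ and $\bar Y$ are constant on each open half-line \cite[\S3.7]{KS}. The complement of the closed quadrant $\{y_1,y_2\geq0\}$ in our half-plane consists of two half-open sectors. The sheaf is constant on each, so they contribute zero. The K\"unneth formula on the quadrant gives the isomorphism.

The isomorphism was obtained by passing to an open subset and then to a closed subset. For three sheaves, both bracketings pass to the open set on which the two intermediate points lie in open cells, and then to its closed subset lying over $N_+^3$. This gives associativity.
\end{proof}

\begin{proposition}\label{RankOne}
The functor $\bV$ sends every convolution of objects $\Delta_w$ and $\nabla_w$ to a free $R$-module of rank one in degree zero. It satisfies \ref{A2}, and its restriction to $\Pcon$ admits a monoidal structure.
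\end{proposition}
\begin{proof}
For $\omega\in\Omega$, the support of $\Delta_\omega$ meets $N_+\dot\omega$ in one point, so $\bV\Delta_\omega\simeq R$. The orbit of a simple reflection $s$ meets $N_+$ in $\{z\in\bC^\times:\re z\geq0\}\simeq\bR\times[0,1]$, so $\bV\Delta_s\simeq R$. By \ref{H1}, the left action on these modules is a twist of the right one. The first claim now follows from \ref{H2} and Proposition \ref{Monoidal}. Condition \ref{A2} follows from Propositions \ref{Wakimoto} and \ref{Monoidal}.

If $Z(G)$ is connected then it is divisible. By Lemma \ref{Stabilizer} we may then choose $\omega\mapsto\dot\omega$ to be a homomorphism, and Proposition \ref{Monoidal} is a monoidal structure.

In general, embed $G$ in the group $G'=(G\times T)/Z(G)$, which has connected center. Then $\Lambda$ is a direct summand of $\Lambda'$, so there is a retraction $R'\to R$. Extension of the monodromy from $R$ to $R'$ is a monoidal functor $X\mapsto X'$ from $\Pcon$ to its analogue for $G'$, and $\bV(X')\simeq\bV(X)\otimes_RR'$. Thus $\bV(X)\simeq\bV(X')\otimes_{R'}R$ is a composite of monoidal functors.
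\end{proof}

Call a morphism a \emph{$\bV$-isomorphism} if $\bV$ sends it to an isomorphism. By Proposition \ref{Monoidal}, these are preserved by convolution.

\subsection{Faithfulness on fibers}
For a residue field $k$ of $R$, put $\cH_k=\cH\otimes_Rk$ and $X_k=X\otimes_Rk$. For compact $X$ we have $\RHom_{\cH_k}(X_k,Y_k)=\RHom(X,Y)\otimes_Rk$. The category $\cH_k$ consists of twisted sheaves of $k$-vector spaces on $G(\!(t)\!)/I$, and each orbit contributes one copy of $D(k)$. It has a left action of $\cH$ and a perverse t-structure. If $X$ is universally perverse, then $X_k$ is perverse.

\begin{proposition}\label{Faithful}
Condition \ref{A3} holds.
\end{proposition}
\begin{proof}
We must show that a nonzero map $f:(W_\lambda)_k\to(W_\mu)_k$ is a $\bV$-isomorphism. After convolving with $W_{-\lambda}$ we may assume that $\lambda=0$. The perverse sheaf $(\Delta_1)_k$ is simple, so $f$ is injective and its cone $C$ is perverse. Filtering by $!$-restrictions to the orbits, $C$ is a finite iterated extension of objects $(\nabla_w)_k[-n]$ with $n\geq0$. Proposition \ref{RankOne} gives $H^{-1}(\bV C)=0$. So $\bV f:k\to k$ is injective.
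\end{proof}

\subsection{Morphisms on a wall}

\begin{proposition}\label{Wall}
Condition \ref{A4} holds.
\end{proposition}
\begin{proof}
Choose $\mu$ such that $\mu$ and $\mu+\alpha$ are dominant. Exactly two reflection hyperplanes with coroot $\alpha$ separate the alcoves of $t^{-\mu}$ and $t^{-\mu-\alpha}$. Reflecting in them in turn carries the first alcove to the second. Since $\mu$ is dominant, each reflection moves to the side away from the fundamental alcove. Hence
\[t^{-\mu}<t^{-\mu}r<t^{-\mu}rr'=t^{-\mu-\alpha}\]
for reflections $r,r'$ with coroot $\alpha$. Two applications of Lemma \ref{Verma} give a $\bV$-isomorphism $(W_{-\mu})_k\to(W_{-\mu-\alpha})_k$. It is nonzero, and we convolve it with $W_\mu$.
\end{proof}

The proof relied on an analogue of Verma's theorem on embeddings of Verma modules.

\begin{lemma}\label{Verma}
Let $k$ be the residue field of an $\alpha$-wall, and let $r$ be a reflection with coroot $\alpha$. If $wr<w$, then there is a $\bV$-isomorphism $(\Delta_{wr})_k\to(\Delta_w)_k$.
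\end{lemma}
\begin{proof}
Let $s$ be simple with coroot $\beta$. By \ref{H3}, the endomorphism $e^\beta-1$ of $\nabla_s$ factors as $\nabla_s\to\Delta_s\to\nabla_s$. Under $\bV$, the second arrow becomes a map $R\to R$ with cone $R/(e^\beta-1)$. So the first arrow is a $\bV$-isomorphism. (It is the wrong way map of \cite{T2}.) Now $\Delta_{sx}$ is either $\Delta_s*\Delta_x$ or $\nabla_s*\Delta_x$. By induction on $\ell(u)$ we obtain $\bV$-isomorphisms
\begin{equation}\label{WrongWay}
\Delta_{uv}\longrightarrow\Delta_u*\Delta_v\qquad(u,v\in W).
\end{equation}

By the strong exchange condition, $w=usv$ and $wr=uv$, where $s$ is simple and $\ell(w)=\ell(u)+1+\ell(v)$. Since $r=v^{-1}sv$, the coroot $\beta$ of $s$ satisfies $\bar v^{-1}\beta=\pm\alpha$. So left monodromy by $e^\beta-1$ vanishes on $Y=(\Delta_v)_k$. Convolving \ref{H3} with $Y$ gives a triangle
\[\Delta_s*Y\longrightarrow\nabla_s*Y\longrightarrow Y\oplus Y[1].\]
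Its boundary map has a component $Y\to\Delta_s*Y$. This is a $\bV$-isomorphism, because $H^{-1}\bV(\nabla_s*Y)=0$. Convolve it with $\Delta_u$ and precompose with \eqref{WrongWay}.
\end{proof}

\section{Construction of the functor}\label{SecFunctor}
Here we combine the two sides, and check that the result does not depend on our choices.

\subsection{The definition}
\begin{proof}[Proof of Theorem \ref{Hearts}]
Theorem \ref{Recognition} applies to $\Pcoh$ by Proposition \ref{CoherentAxioms}. It applies to $\Pcon$ by Propositions \ref{Wakimoto}, \ref{RankOne}, \ref{Faithful} and \ref{Wall}. Both functors to $\cM$ are monoidal.
\end{proof}

By Proposition \ref{CoherentDerived}, the ind-completion of $D^b(\Pcoh)$ is $\IndPerf(\sfB/\sfB)$. We define $F$ as the continuous extension of
\[D^b(\Pcoh)\simeq D^b(\cM)\simeq D^b(\Pcon)\longrightarrow\cH.\]
It is $R$-linear and monoidal, and it sends $\cO(\lambda)$ to $W_\lambda$.

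\subsection{Independence of choices}
\begin{proposition}\label{Choices}
The isomorphism class of the functor underlying $F$ does not depend on the lifts $\dot\omega$, on $\psi$, or on the numbering of the simple roots.
\end{proposition}
\begin{proof}
It suffices to check this for the two functors $\bV$. We have already dealt with the lifts. The connected group $S$ acts transitively on the possible characters $\psi$, and our sheaves are locally constant along its orbits. Transport along a path in $S$ therefore identifies the resulting functors.

The Dynkin diagram is a forest. So any two numberings are related by cyclic rotations and by swaps of adjacent commuting factors of $\sigma$. Swaps do not change $\sigma$. Conjugation by $x_l(1)$ carries $\sigma(\zeta)$ to $\zeta x_l(e^{\alpha_l})x_1(1)\cdots x_{l-1}(1)$, and an $R$-point of the adjoint torus removes the unit $e^{\alpha_l}$. Thus a rotation conjugates $\sigma$ by an $R$-point of $\sfB/Z(\sfG)$. On the summand of $\Pcoh$ with weights in $\lambda+\bZ\Phi$, twisting by $\cO(-\lambda)$ makes all objects equivariant for this group. So conjugate sections give isomorphic functors.
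\end{proof}

\part{Proof of the Whittaker equivalence}\label{Part2}

It remains to show that $D^b(\Pcon)\to\wH$ is fully faithful and that its image generates. We treat degrees at most one first, and then apply Lemma \ref{Efface}.

\section{Iwahori--Whittaker sheaves}\label{SecWhittaker}
Here we recall the Whittaker category and compare extensions before and after averaging.

\subsection{The Iwahori--Whittaker category}
Let $\Hf\subset\cH$ consist of the sheaves supported on $G/U$. The definition of $\wH$ rests on the big tilting sheaf $\Xi\in\Hf$ of \cite{LNY} and \cite[\S3]{T}. This sheaf has a filtration by the $\Delta_x$ and a filtration by the $\nabla_x$, with each $x\in\Wf$ occurring once. The functor $\RHom(\Xi,-)$ from $\Hf$ to $R$-bimodules is monoidal, and it sends $\Delta_x$ and $\nabla_x$ to $R$ with one action twisted by $x$. This functor makes $D(R)$ a right $\Hf$-module, and by definition
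\[\wH=D(R)\otimes_{\Hf}\cH,\qquad\Av X=R\boxtimes X.\]

The categories $\Hf$ and $\cH$ are rigid, because they are compactly generated by invertible objects. The following properties are therefore formal \cite[Chapter 1, \S\S8--9]{GR}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The functor $\Av$ is right $\cH$-linear, and it sends compact generators to compact generators.
\item\label{W2} It has an $\cH$-linear left adjoint $L$, induced by $\Xi\otimes_R-$. We have $L\Av X=\Xi*X$, with counit $\epsilon*X$ for a generator $\epsilon$ of $\Hom(\Xi,\Delta_1)\simeq R$.
\item\label{W3} For $x\in\Wf$ we have $\Av(\Delta_x*X)\simeq\Av X\simeq\Av(\nabla_x*X)$. Hence $\Av\nabla_{xw}\simeq\Av\nabla_w$, by \ref{H2}.
\end{enumerate}
The two filtrations of $\Xi$ give triangles
\[K\longrightarrow\Xi\xrightarrow{\ \epsilon\ }\Delta_1\qquad\text{and}\qquad\Delta_1\xrightarrow{\ \iota\ }\Xi\longrightarrow K',\]
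where $K$ is filtered by the $\Delta_x$ and $K'$ by the $\nabla_x$, for $x\neq1$ in $\Wf$.

\subsection{Averaging preserves extensions}

\begin{proposition}\label{LowDegrees}
For $X,Y\in\Pcon$ and $i\leq1$, the map $\Hom^i(X,Y)\to\Hom^i(\Av X,\Av Y)$ is bijective.
\end{proposition}
\begin{proof}
By \ref{W2}, this map is induced by the first arrow of the triangle
\[\RHom(X,Y)\longrightarrow\RHom(\Xi*X,Y)\longrightarrow C\coloneqq\RHom(K*X,Y).\]
By Lemma \ref{KernelHoms} below, $C$ is nonnegative and vanishes after inverting $\delta$. So $H^{\leq0}(C)=0$. It remains to show that $\Hom^1(\Xi*X,Y)\to H^1(C)$ is zero.

The source is $\delta$-power torsion, since $\Hom^1(X,Y)$ and $H^1(C)$ are. So each of its elements is the boundary of a map $f:\Xi*X\to Y'$, where $Y'=Y*(\Delta_1/\delta^n)$ is the cone of $\delta^n$ on $Y$. It suffices to prove that $f|_{K*X}=0$.

Apply $L$ to the map $\Av X\to\Av Y'$ adjoint to $f$. This gives $\tilde f:\Xi*X\to\Xi*Y'$ with $f=(\epsilon*Y')\circ\tilde f$. Let $u\in R$ and $d\in R\otimes R$ be as in Lemma \ref{Projector} below. Left and right monodromy agree on $X$ and on $Y'$, by Proposition \ref{Wakimoto}. So $d$ acts on $\Xi*X$ as $u(\iota\epsilon*X)$, and on $\Xi*Y'$ as $u(\iota\epsilon*Y')$. Every morphism commutes with $d$, and therefore
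\[(\iota*Y')\circ uf=d\circ\tilde f=\tilde f\circ d=u\tilde f\circ(\iota\epsilon*X).\]
The right side vanishes on $K*X$. Lemma \ref{KernelHoms} gives $\Hom^{-1}(K*X,K'*Y')=0$, so $uf|_{K*X}=0$.

Finally, $\Hom(K*X,Y')=H^0(C\otimes_RR/\delta^n)$ embeds in a projective $R/\delta^n$-module. Since $u$ is coprime to $\delta$, it acts injectively there. Hence $f|_{K*X}=0$.
\end{proof}

Two lemmas were needed in this proof. The first excludes negative Ext groups.

\begin{lemma}\label{KernelHoms}
For $X,Y\in\Pcon$, the complexes $\RHom(K*X,Y)$ and $\RHom(K*X,K'*Y)$ are nonnegative. The first vanishes after inverting $\delta$.
\end{lemma}
\begin{proof}
Both are filtered by complexes $\RHom(\Delta_x*W_\lambda,\nabla_y*W_\mu)$ with $x,y\in\Wf$ and $x\neq1$. For the first one, $y=1$. Convolve on the left with $\Delta_{y^{-1}}$ and on the right with $W_{-\lambda}*\nabla_{x^{-1}}$. Up to an automorphism of $R$ coming from $\Wf$, the complex becomes
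\[\RHom(\Delta_{y^{-1}},W_{\mu-\lambda}*\nabla_{x^{-1}}).\]
This is nonnegative by \eqref{WakimotoPerverse}. If $y=1$, it vanishes after inverting $\delta$ by Lemma \ref{Perverse}, because $t^{\mu-\lambda}x^{-1}\neq1$.
\end{proof}

The second realizes a multiple of $\iota\epsilon$ by monodromy.

\begin{lemma}\label{Projector}
There are $u\in R$ coprime to $\delta$, and $d\in R\otimes R$, such that $d$ acts on $\Xi$ through left and right monodromy as $u\cdot\iota\epsilon$.
\end{lemma}
\begin{proof}
We first show that $\delta$ divides $c\coloneqq\epsilon\iota\in\End(\Delta_1)=R$. By Lemma \ref{Walls}, $\delta$ is squarefree. So suppose that $c$ is nonzero in the residue field $k$ of some $\alpha$-wall. Then $(\Delta_1)_k$ is a summand of $\Xi_k$, and $\RHom(\Delta_1,\Delta_{s_\alpha})\otimes_Rk$ is a summand of $\RHom(\Xi,\Delta_{s_\alpha})\otimes_Rk=k$. This summand is nonzero by Lemma \ref{Verma}. But its Euler characteristic is zero, since $\RHom(\Delta_1,\Delta_{s_\alpha})$ is perfect and torsion. This is a contradiction.

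Choose a regular coweight $\nu$, and put
\[d_0=\prod_{1\neq x\in\Wf}(e^\nu\otimes1-1\otimes e^{x\nu}).\]
By \ref{H1}, $d_0$ acts by zero on $\Delta_x$ for $x\neq1$, and by $\prod_{x\neq1}(e^\nu-e^{x\nu})$ on $\Delta_1$. A line meets a sphere in at most two points, so $x\nu-\nu\in\bZ\alpha$ only for $x\in\{1,s_\alpha\}$. By Lemma \ref{Walls}, the last product vanishes to order exactly one at every wall. It therefore equals $u\delta$ with $u$ coprime to $\delta$.

Take $d=(1\otimes c/\delta)\,d_0$. The module $\End(\Xi)$ is torsion free, so we may compare $d$ with $u\cdot\iota\epsilon$ after inverting $\delta$. Then $\Xi$ is the direct sum of the $\Delta_x$, which are mutually orthogonal. Both endomorphisms are $uc$ on $\Delta_1$ and zero on the other summands.
\end{proof}

\section{The Whittaker equivalence}\label{SecEquivalence}
Here we finish the proof, using the device from \cite{AB} of convolving with a very dominant Wakimoto sheaf.

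Let $\cQ\subset\wH$ be the essential image of $\Pcon$. It is stable under the functors $-*W_\mu$. By Proposition \ref{LowDegrees}, it is closed under extensions and has $\Hom^{<0}=0$, and $\Av:\Pcon\to\cQ$ is an equivalence of exact categories.

\subsection{Bott--Samelson sheaves}
For a simple reflection $s$ with coroot $\beta$, let $\Xi_s$ be the fiber of $\nabla_s\oplus\Delta_1\to\Delta_1/(e^\beta-1)$, as in \cite[\S4]{T}. It fits into triangles
\[\Delta_s\to\Xi_s\to\Delta_1\qquad\text{and}\qquad\nabla_1\to\Xi_s\to\nabla_s.\]
By \ref{H2}, $\Xi_s*\nabla_w$ is filtered by $\nabla_w$ and $\nabla_{sw}$. Likewise $\Delta_w*\Xi_s$ is filtered by $\Delta_w$ and $\Delta_{ws}$.

For each $w\in W$ fix a reduced expression $w=s_1\cdots s_n\omega$, and put $\Xi_w=\Xi_{s_1}*\dots*\Xi_{s_n}*\nabla_\omega$. There is a natural map $\Xi_w\to\nabla_w$. Its fiber is filtered by the objects
\begin{equation}\label{Fiber}
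\Xi_{s_1}*\dots*\Xi_{s_{i-1}}*\nabla_{s_{i+1}\cdots s_n\omega},\qquad1\leq i\leq n.
\end{equation}
By induction on length, the $\Xi_w$ are compact generators of $\cH$.

\begin{lemma}\label{BottSamelson}
Every $\Av\Xi_w$ lies in $\cQ$. If $\lambda$ is dominant, so does the fiber of $\Av\Xi_{t^\lambda}\to\Av W_\lambda$.
\end{lemma}
\begin{proof}
Suppose that $v\in W$ satisfies $\ell(vt^\mu)=\ell(v)+\ell(t^\mu)$ for all dominant $\mu$. Let $Z=\Xi_{s_1}*\dots*\Xi_{s_j}*\nabla_v$, for any simple reflections $s_i$. Then $Z*W_\mu$ is filtered by objects $\nabla_{zvt^\mu}$, where $z$ runs over products of subwords of $s_1\cdots s_j$. For $\mu$ sufficiently dominant, each $zvt^\mu$ has the form $xt^\nu$ with $x\in\Wf$ and $\nu$ dominant. By \ref{W3} we get $\Av Z*W_\mu\in\cQ$, and hence $\Av Z\in\cQ$.

The hypothesis on $v$ holds if $v\in\Omega$, which gives the first claim. It also holds if $v$ is a final segment of a reduced expression for $t^\lambda$ with $\lambda$ dominant. By \eqref{Fiber}, this gives the second claim.
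\end{proof}

\begin{proposition}\label{WhittakerEffacing}
The subcategory $\cQ$ is effacing.
\end{proposition}
\begin{proof}
Let $\cQ^+\subset\cQ$ consist of the iterated extensions of objects $\Av W_\lambda$ with $\lambda$ dominant. Any two objects of $\cQ$ can be moved into $\cQ^+$ by some $-*W_\mu$. So it suffices to consider $X,Y\in\cQ^+$.

The sheaf $\Xi*\Xi_w$ is filtered by standard objects, and $W_\lambda$ is costandard for dominant $\lambda$. By \ref{W2} and \ref{H1},
\begin{equation}\label{Acyclic}
\Hom^{>0}(\Av\Xi_w,Y)=0\qquad\text{for all }w\in W\text{ and }Y\in\cQ^+.
\end{equation}
It is therefore enough to find a map $P\to X$ with fiber in $\cQ$, where $P$ is a finite sum of objects $\Av\Xi_w$.

For $X=\Av W_\lambda$ this is Lemma \ref{BottSamelson}. Suppose that $X_1\to X\to X_2$ is a triangle in $\cQ^+$, and that we have such maps $P_i\to X_i$. By \eqref{Acyclic}, the map $P_2\to X_2$ lifts to $X$. The fiber of $P_1\oplus P_2\to X$ is an extension of the two given fibers, so it lies in $\cQ$.
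\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{Main}]
The functor $\Av\circ F$ is the continuous extension of
\[D^b(\Pcoh)\simeq D^b(\Pcon)\simeq D^b(\cQ)\longrightarrow\wH.\]
The last arrow is fully faithful, by Proposition \ref{WhittakerEffacing} and Lemma \ref{Efface}. Its image consists of compact objects by \ref{W1}. It contains the generators $\Av\Xi_w$ by Lemma \ref{BottSamelson}. Hence $\Av\circ F$ is an equivalence. Independence of the choices is Proposition \ref{Choices}.
\end{proof}

\begin{thebibliography}{DLYZ}

\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

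\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[BY]{BY} R. Bezrukavnikov and Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[BZN]{BZN} D. Ben-Zvi and D. Nadler, \emph{Betti geometric Langlands}, Proc. Sympos. Pure Math. 97.2 (2018).

\bibitem[DLYZ]{DLYZ} G. Dhillon, Y. W. Li, Z. Yun and X. Zhu, \emph{Endoscopy for metaplectic affine Hecke categories}, arXiv:2507.16667.

\bibitem[Do]{Do} C. Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras}, arXiv:1108.4028.

\bibitem[DT]{DT} G. Dhillon and J. Taylor, \emph{The universal monodromic Arkhipov--Bezrukavnikov equivalence}, arXiv:2501.14156.

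\bibitem[DT2]{DT2} G. Dhillon and J. Taylor, \emph{Tame local Betti geometric Langlands}, arXiv:2501.14157.

\bibitem[E]{E} J. N. Eberhardt, \emph{Coherent Soergel theory}, arXiv:2612.27587.

\bibitem[EE]{EE} J. N. Eberhardt and A. Eteve, \emph{Universal Koszul duality for Kac--Moody groups}, arXiv:2408.14716.

\bibitem[Fi]{Fi} P. Fiebig, \emph{Sheaves on moment graphs and a localization of Verma flags}, Adv. Math. 217 (2008).

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol. I}, Amer. Math. Soc., 2017.

\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o and Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013).

\bibitem[IY]{IY} A. Ionov and Z. Yun, \emph{Tilting sheaves for real groups and Koszul duality}, arXiv:2301.05409.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

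\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LNY]{LNY} P. Li, D. Nadler and Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, Ann. of Math. 200 (2024).

\bibitem[MR]{MR} C. Mautner and S. Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem[Ro]{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008).

\bibitem[So]{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

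\bibitem[T]{T} J. Taylor, \emph{Universal monodromic tilting sheaves}, arXiv:2305.03033.

\bibitem[T2]{T2} J. Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

\end{thebibliography}
\end{document}
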